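# Credible Persuasion with a Randomizing Receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Lin and Liu's model of credible persuasion, the Sender is bound only by the distribution of her messages. Their main theorem describes the stable outcomes of finite games in which the Receiver never randomizes. We remove both restrictions. An outcome is stable exactly when it is a mixture of Nash equilibria of a game in which the Sender chooses the state and pays a price for it. We then determine when this condition reduces to a simple test. With two actions or two states, it is a linear program. With three actions, every compact semialgebraic set is an affine section of the stable set of some game. Recognizing stable outcomes is $\exists\mathbb R$-complete for every fixed number of actions above two, and NP-complete for every fixed number of states above two.

## 1 Introduction

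A seller who grades her own goods may be unable to prove how she grades them, yet able to show how often she awards each grade. Lin and Liu (2024) build a theory of persuasion on this limited commitment. They call an outcome *stable* if the Receiver best responds and the Sender gains nothing from any other policy with the same message frequencies. Their Theorem 1 identifies the stable outcomes of a finite game as the obedient and cyclically monotone ones.

That theorem requires the Receiver to use a pure strategy. Under full commitment, this restriction costs the Sender nothing. Here it can matter, because the way the Receiver breaks ties determines whether the Sender wants to relabel.

Consider a car that is equally likely to be good or bad. The buyer can decline it, lease it, or buy it.

| Seller | Decline | Lease | Buy |
|---|---|---|---|
| Good | 1 | 2 | 3 |
| Bad | 0 | 0 | 3 |

| Buyer | Decline | Lease | Buy |
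|---|---|---|---|
| Good | 0 | 2 | 3 |
| Bad | 0 | −1 | −3 |

The buyer moves from declining to leasing at belief $1/3$, and from leasing to buying at $2/3$. With pure strategies, no car is sold. Otherwise some good car would be sold and some bad car would not, and the seller would exchange their grades. She therefore earns at most $1$, her payoff from silence.

Now let her pass two thirds of the good cars and one third of the bad ones. The buyer declines a failed car. For a passed car, he tosses a fair coin between leasing and buying. Both responses are optimal. A pass is worth $3/2$ more than a fail to the seller for either quality, so relabeling gains her nothing. She earns $5/4$, although the outcome is not cyclically monotone.

What replaces cyclical monotonicity? Theorem 1 answers this for all Polish state and action spaces and all bounded measurable payoffs. Its condition involves an unknown price on states. The main work of the paper is to settle when this price can be eliminated.

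Theorem 2 eliminates it when there are two actions or two states. Theorem 3 shows that with three actions the stable set can have arbitrary semialgebraic shape. Theorem 4 gives the complexity of recognizing stable outcomes for every number of actions and every number of states.

Section 2 contains the model and the characterizations, and Section 3 applies them to testing. Section 4 discusses the results and Section 5 concludes. Proofs are in the Appendix.

**Related Literature:** The closest work is Lin and Liu (2024), which weakens the commitment assumption of Kamenica and Gentzkow (2011). Lin and Liu already point out that randomization can deter deviations. With pure strategies, the passage to infinite spaces is a direct use of known transport results, as in their lemons application. We claim neither observation. Our Theorem 1 follows their optimal transport approach, and is a short consequence of the duality theorem of Beiglböck et al. (2009).

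Jain (2026) allows the Receiver to randomize in the same static model. He shows that, with i.i.d. states, the convex hull of its equilibrium payoffs is the set of uniform equilibrium payoffs of dynamic cheap talk without feedback. We characterize the static outcomes on which that result rests. Rochet (1987) and Renault, Solan and Vieille (2013) are discussed in Section 4.1.

Universality and $\exists\mathbb R$-completeness are known for Nash equilibria with three players (Datta 2003; Schaefer and Štefankovič 2017). Here they arise with two. Babichenko et al. (2023) prove hardness of optimizing over cheap-talk equilibria, whereas we ask only to verify a given outcome. Our three-action construction uses the encoding of arithmetic by reciprocals due to Abrahamsen, Adamaszek and Miltzow (2022). Our three-state construction starts from a device of Pardalos and Vavasis (1991) and Matsui (1996). Both borrow the language of loads and rigidity from classical statics.

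## 2 Model

### 2.1 Setup

The state space $\Theta$ and action space $A$ are Polish. Payoffs $u_S,u_R:\Theta\times A\to\mathbb R$ are bounded and Borel, and extend to lotteries by expectation. The prior is $\mu_0$. A game is *finite* if $\Theta$ and $A$ are finite, and then we assume that $\mu_0$ has full support.

A *test* consists of a Polish message space $M$ and a distribution $\lambda\in\Delta(\Theta\times M)$ with $\lambda_\Theta=\mu_0$. A Receiver strategy is a Borel map $\sigma:M\to\Delta(A)$. Write $U_i(\lambda,\sigma)=\int u_i(\theta,\sigma(m))\,d\lambda$.

**Definition 1.** A profile $(\lambda,\sigma)$ is *credible* if $\lambda$ maximizes $U_S(\cdot,\sigma)$ among tests with message distribution $\lambda_M$. It is *Receiver incentive compatible* (R-IC) if $\sigma$ maximizes $U_R(\lambda,\cdot)$.

An *outcome* is a distribution $\pi\in\Delta(\Theta\times A)$ with $\pi_\Theta=\mu_0$.

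**Definition 2.** An outcome is *stable* if a credible and R-IC profile induces it. It is *purely stable* if $\sigma$ can be taken to be pure.

In a finite game, $\pi$ is *obedient* if each action $a$ that it uses is a best response to $\pi(\cdot|a)$. It is *cyclically monotone* if
$$\sum_{i=1}^n u_S(\theta_i,a_i)\ge\sum_{i=1}^n u_S(\theta_i,a_{i+1})$$
for all $(\theta_1,a_1),\dots,(\theta_n,a_n)$ in its support, where $a_{n+1}=a_1$. Equivalently, $\pi$ maximizes the Sender's payoff among distributions with its two marginals. Lin and Liu's theorem says that pure stability is equivalent to obedience together with cyclical monotonicity.

### 2.2 Stable Outcome Distributions

A *price* is a bounded Borel function $\phi:\Theta\to\mathbb R$. In the simultaneous-move game $\Gamma_\phi$, the Sender chooses $\theta$ and earns $u_S(\theta,a)-\phi(\theta)$. The Receiver chooses $a$ and earns $u_R(\theta,a)$. Thus $(\mu,\alpha)\in\Delta(\Theta)\times\Delta(A)$ is a Nash equilibrium when
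$$\mu\text{ is concentrated on }\arg\max_\theta\,[u_S(\theta,\alpha)-\phi(\theta)],\tag{S}$$
$$\alpha\text{ is concentrated on }\arg\max_a\,u_R(\mu,a).\tag{R}$$

**Theorem 1.** *An outcome $\pi$ is stable if and only if there are a price $\phi$ and a probability measure $\nu$, concentrated on the Nash equilibria of $\Gamma_\phi$, such that*
$$\pi=\int\mu\otimes\alpha\;d\nu(\mu,\alpha).\tag{1}$$
*In a finite game, $\nu$ needs at most $|\Theta||A|$ atoms, and that many messages suffice.*

Each message is one equilibrium, with $\mu$ the posterior and $\alpha$ the response. The price is the multiplier on the constraint that posteriors average to the prior, so it is common to all messages. In the car example, $\phi(\text{Good})=1$ and $\phi(\text{Bad})=0$.

Suppose the game is finite and every $\alpha$ is required to be pure. Then (R) is obedience. By Kantorovich duality, the existence of a price satisfying (S) is cyclical monotonicity. This recovers Lin and Liu's theorem.

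### 2.3 The Case of Two Actions or Two States

Let $\ell(\theta,a)=\max_{a'}u_R(\theta,a')-u_R(\theta,a)$ be the Receiver's ex post regret.

**Theorem 2.** *Consider a finite game and an outcome $\pi$.*

1. *Suppose $|A|=2$. Then $\pi$ is stable if and only if it is a convex combination of obedient, cyclically monotone outcomes that all give the Receiver the same payoff.*
2. *Suppose $\Theta=\{L,H\}$, and let $e(a)=u_S(H,a)-u_S(L,a)$. If $E_\pi[\ell]=0$, then $\pi$ is stable if and only if $E_\pi[e|H]\ge E_\pi[e|L]$. If $E_\pi[\ell]>0$, then $\pi$ is stable if and only if (1) holds for the price*
$$\phi(L)=0,\qquad\phi(H)=E_\pi[\ell e]/E_\pi[\ell].$$

By the first part, randomization between two actions never raises the Sender's best payoff. The car example is therefore as small as possible.

### 2.4 How Complicated Can the Stable Set Be?

In a finite game, the purely stable outcomes form a finite union of polytopes. With two actions, the stable outcomes with a given Receiver payoff form a polytope. Neither kind of description survives randomization over three actions.

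A set is *semialgebraic* if it is a finite Boolean combination of sets defined by polynomial inequalities. The stable set of a finite game is compact and semialgebraic, because Theorem 1 bounds the number of atoms and its proof bounds the price. These are the only restrictions on its affine sections.

**Theorem 3.** *Let $\Sigma\subset\mathbb R^n$ be compact and semialgebraic. There are a finite game with three actions and an injective affine map $s\mapsto\pi_s$ from $\mathbb R^n$ to $\mathbb R^{\Theta\times A}$ such that*
$$\pi_s\text{ is a stable outcome}\iff s\in\Sigma.$$
*The Receiver's payoff from $\pi_s$ does not depend on $s$.*

Taking $\Sigma$ to be a circle shows that no finite Boolean combination of linear inequalities and support conditions on $\pi$ characterizes stability.

The idea is geometric. Mixed actions form a triangle, and a price divides it into cells according to the Sender's best response. The outcome prescribes, for each state, the mass and barycenter of a measure in that state's cell. The Receiver's indifference requires these measures to balance where cells meet. A strip of cells then imposes a linear equation on prices. A ring of cells forces two suitably normalized prices to be reciprocals.

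## 3 Application: Testing an Outcome for Stability

An analyst knows the payoffs and observes the joint distribution of states and actions. Could the data have come from credible persuasion? Call this decision problem STABILITY. Its input is a finite game and an outcome, with all numbers rational.

With pure strategies, the analyst checks obedience and searches for a profitable cycle, which takes polynomial time. To state the general answer, let $\exists\mathbb R$ be the class of problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over the reals. It contains NP.

**Theorem 4.** *STABILITY is:*

1. *solvable in polynomial time when $|A|\le2$ or $|\Theta|\le2$;*
2. *$\exists\mathbb R$-complete in general, and for each fixed $|A|\ge3$;*
3. *NP-complete for each fixed $|\Theta|\ge3$.*

Unless P = NP, both thresholds in Theorem 2 are therefore the largest that allow an efficient test.

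## 4 Discussion

### 4.1 Relationship to Rochet (1987)

A natural attempt to extend Lin and Liu's theorem keeps obedience and applies Rochet's condition to the lotteries $\pi(\cdot|\theta)$:
$$\sum_i u_S(\theta_i,\pi(\cdot|\theta_i))\ge\sum_i u_S(\theta_i,\pi(\cdot|\theta_{i+1}))\quad\text{for every cycle of states.}\tag{2}$$
This is the Sender's incentive condition in Renault, Solan and Vieille (2013).

Condition (2) is necessary in a finite game. Averaging (S) shows that $\theta$ maximizes $u_S(\cdot,\pi(\cdot|\theta))-\phi$, and prices cancel around a cycle. It is far from sufficient. Every outcome $\pi_b$ with $\|b\|_\infty\le\bar b$ in Proposition 1 below is obedient and satisfies (2), whether or not it is stable.

### 4.2 The Role of Ties

Theorems 1 and 2 need no genericity assumption. Theorem 3 and the hardness results are worst-case statements, and their constructions use payoff ties. We do not determine whether they persist for generic payoffs.

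## 5 Conclusion

When the Receiver may randomize, stable outcomes are mixtures of Nash equilibria under a common price on states. With two actions or two states, this gives a test that can be run efficiently on the outcome. With three of either, finding the price is computationally hard.

## A Appendix

For rational input, call a number *short* if it is a rational computable in polynomial time. In particular, it has polynomially many bits.

### A.1 Proof of Theorem 1

We use the following case of Theorem 3 of Beiglböck et al. (2009). Let $v$ be a bounded Borel function on a product of two Polish spaces, and let $\lambda$ maximize $\int v$ given its marginals. Then there are Borel functions $\phi_0,\psi_0$ with values in $(-\infty,\infty]$ such that $\phi_0(\theta)+\psi_0(m)\ge v(\theta,m)$ everywhere, with equality on a Borel set $E$ of full $\lambda$-measure.

*If.* Take messages $m=(\mu,\alpha)$, and set $\lambda(d\theta,dm)=\mu(d\theta)\nu(dm)$ and $\sigma(m)=\alpha$. This profile induces $\pi$, and it is R-IC by (R).

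Put $\psi(m)=\int[u_S(\theta,\alpha)-\phi(\theta)]\,\mu(d\theta)$. By (S), for $\nu$-almost every $m$ we have $u_S(\theta,\sigma(m))\le\phi(\theta)+\psi(m)$ for all $\theta$. Every test with message distribution $\nu$ therefore yields at most $\int\phi\,d\mu_0+\int\psi\,d\nu$. The test $\lambda$ attains this bound.

*Only if.* Let $(\lambda,\sigma)$ be credible and R-IC. Apply the cited theorem to $v(\theta,m)=u_S(\theta,\sigma(m))$, and let $B=\sup|u_S|$. For $(\theta,m)\in E$, the state $\theta$ maximizes $v(\cdot,m)-\phi_0$. Hence $\inf\phi_0$ is finite and $\phi_0(\theta)\le\inf\phi_0+2B$.

Normalize $\inf\phi_0=0$ and put $\phi=\min\{\phi_0,4B\}$. For $(\theta,m)\in E$, the state $\theta$ still maximizes $v(\cdot,m)-\phi$, since it yields at least $-3B$ and every truncated state yields at most $-3B$. Disintegrating $\lambda$ into posteriors $\mu_m$, we obtain (S) for almost every pair $(\mu_m,\sigma(m))$.

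The set of $(m,a)$ with $u_R(\mu_m,a)>u_R(\mu_m,\sigma(m))$ is Borel. By the Jankov–von Neumann theorem, it has a universally measurable selection over its projection to $M$. This selection agrees almost everywhere with a Borel map, so R-IC makes the projection null. Thus (R) holds almost everywhere. Take $\nu$ to be the law of $(\mu_m,\sigma(m))$.

The bound on atoms is Carathéodory's theorem in $\Delta(\Theta\times A)$. ∎

### A.2 Proof of Theorem 2

*Statement 1.* Let $A=\{0,1\}$ and $d(\theta)=u_S(\theta,1)-u_S(\theta,0)$. Identify an outcome with $q(\theta)=\pi(1|\theta)$. It is cyclically monotone exactly when it has a *cutoff* $k\in d(\Theta)$, meaning that $q=1$ where $d>k$ and $q=0$ where $d<k$.

Suppose $\pi$ is stable. Take a finite representation (1), with $\alpha_m\in[0,1]$ the probability of action $1$. If $\alpha_m>\alpha_{m'}$, adding two instances of (S) gives $d(\theta)\ge d(\theta')$ for all $\theta\in\operatorname{supp}\mu_m$ and $\theta'\in\operatorname{supp}\mu_{m'}$.

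For $t\in(0,1)$, let the Receiver play $1$ exactly when $\alpha_m>t$. The resulting outcome has a cutoff. The strategy is a best response, so the outcome is obedient and gives the Receiver the same payoff as $\pi$. Averaging these finitely many outcomes over uniform $t$ gives $\pi$.

Conversely, take a convex combination as in the statement, and merge components with a common cutoff. This leaves $q=\sum_{j=1}^n w_jq_j$ with strictly increasing cutoffs, so $q_1\ge\dots\ge q_n$. Put $q_0=1$ and $q_{n+1}=0$. In state $\theta$, send message $i\in\{0,\dots,n\}$ with probability $q_i(\theta)-q_{i+1}(\theta)$.

The strategy $\sigma_j$ that plays $1$ exactly when $i\ge j$ induces $q_j$. Since $q_j$ is optimal given its marginals, the test is credible against each $\sigma_j$. It is therefore credible against $\sigma=\sum_jw_j\sigma_j$, which induces $q$.

After messages $0$ and $n$, the strategy $\sigma$ is optimal because $q_1$ and $q_n$ are obedient. After any other message $i$, the Receiver is indifferent, because $q_i$ and $q_{i+1}$ give him equal payoffs.

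*Statement 2.* Suppose (1) holds, and let $t=\phi(H)-\phi(L)$. Condition (S) says that $e(\alpha)\ge t$ if $\mu(H)>0$, and $e(\alpha)\le t$ if $\mu(L)>0$. Hence $E_\pi[e|H]\ge t\ge E_\pi[e|L]$.

By (R), all actions used by $\alpha$ have the same expected regret $\bar\ell(\mu)$. Therefore
$$E_{\mu\otimes\alpha}[\ell\cdot(e-t)]=\bar\ell(\mu)\,(e(\alpha)-t)=0.$$
The first factor vanishes when $\mu$ is degenerate, and the second vanishes otherwise. Thus $E_\pi[\ell e]=tE_\pi[\ell]$, which settles the case $E_\pi[\ell]>0$.

If $E_\pi[\ell]=0$, reveal the state and let the Receiver play $\pi(\cdot|\theta)$. This is R-IC, and it is credible whenever $E_\pi[e|H]\ge E_\pi[e|L]$. ∎

### A.3 Proof of Theorem 3

Let $X_N=\{\xi\in[\tfrac12,2]^{2N}:\xi_{2l-1}\xi_{2l}=1\text{ for }l=1,\dots,N\}$.

**Proposition 1.** *Let $G$ be a real $J\times2N$ matrix, and let $\bar b\ge\max_{\xi\in X_N}\|G\xi\|_\infty$. There are a finite game with three actions and an injective affine map $b\mapsto\pi_b$ on $\mathbb R^J$ such that:*

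1. *$\pi_b$ is an outcome whenever $\|b\|_\infty\le\bar b$, and it always gives the Receiver payoff zero;*
2. *$\pi_b$ is a stable outcome if and only if $b=G\xi$ for some $\xi\in X_N$.*

*For rational data, the construction takes polynomial time.*

*Proof.* **Step 1: A hexagonal tiling.** For a *site* $c=(i,j)\in\mathbb Z^2$, put $Q(c)=i^2-ij+j^2$ and $z_c=(2i-j,\,2j-i)$. Two sites are *neighbors* if their difference is one of
$$e_1,\dots,e_6=(1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1).$$
Given a function $p$ on sites, let $h_c(x)=c\cdot x-Q(c)-p(c)$. Then
$$h_c(x)-h_{c+e}(x)=Q(e)+p(c+e)-p(c)-e\cdot(x-z_c).\tag{3}$$
Let $C_c$ be the set of $x$ at which $h_c(x)$ is maximal among all sites.

Suppose $p$ takes values in $[0,\frac14]$. The six neighbors impose $e_k\cdot(x-z_c)\le t_k$, with $t_k\in[\frac34,\frac54]$. We have $e_k=e_{k-1}+e_{k+1}$ and $t_{k-1}+t_{k+1}-t_k\ge\frac14$. These constraints therefore define a hexagon whose sides have length at least $\frac14$. It contains the disk of radius $\frac12$ about $z_c$.

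For any other $e=(i,j)\ne0$, put $n=\max\{|i|,|j|,|i-j|\}\ge2$. On the hexagon, $e\cdot(x-z_c)\le\frac54n$, while $Q(e)\ge\frac34n^2\ge\frac32n$. So (3) is strictly positive there. Hence $C_c$ is this hexagon. It shares one side with each neighbor's cell and meets no other cell.

For neighbors $c,c'$, let $x_{cc'}(t)=z_c+\frac{1+t}2(z_{c'}-z_c)$. For every $p$ and $t$, (3) gives
$$(h_c-h_{c'})(x_{cc'}(t))=p(c')-p(c)-t.\tag{4}$$
If $|t|\le\frac14$, this point satisfies the other five constraints of the hexagon $C_c$, since their left sides are at most $\frac58$.

Now let $\mathcal L=\{1,\dots,4N+3\}\times\{-2,\dots,3J+2\}$. For $i=1,\dots,2N$, *column $i$* consists of the sites $(2i+1,j)\in\mathcal L$ with $j\ge0$. The rest of $\mathcal L$ is the *background*, which is connected. For $\xi\in[\frac12,2]^{2N}$, let
$$p_\xi=\tfrac{1+\xi_i}{12}\in[\tfrac18,\tfrac14]\ \text{ on column }i,\qquad p_\xi=0\ \text{ elsewhere}.$$

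**Step 2: Strips and rings.** A *load* is a linear functional on the affine functions on $\mathbb R^2$. A finitely supported signed measure *represents* a load by integration. Every load can be represented on any three non-collinear points. Given a segment in the line $\{g=0\}$, with $g$ affine, a load can be represented on the segment if and only if it vanishes on $g$. In that case the two endpoints suffice.

We define disjoint sets of sites, called *gadgets*, and give each of their sites a load $L_c$. All loads start at zero. To *place* $\tau$ on $(c,c')$ is to add $\tau$ to $L_c$ and subtract it from $L_{c'}$. The loads in each gadget thus sum to zero.

*Strip $q$*, for $q=1,\dots,J$, is $\{2,\dots,4N+2\}\times\{3q,3q+1\}$. For each $i$, take $c=(2i,3q)$ and $c'=(2i+1,3q)$, and place $12G_{qi}\,\delta_{x_{cc'}(1/12)}$ on $(c,c')$. For $i=1$, also place $b_q(\delta_{x_{cc'}(1)}-\delta_{x_{cc'}(0)})$ there. By (4), at $p=p_\xi$,
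$$\sum_{c\in\text{strip }q}L_c(h_c)=(G\xi)_q-b_q.\tag{5}$$

*Ring $l$*, for $l=1,\dots,N$, consists of the six sites $c_k=o+e_k$, where $o=(4l,0)$ and indices are taken modulo $6$. Use coordinates $y=x-z_o$, and describe a load by its values on $(1,y_1,y_2)$. Place $\tau_k$ on $(c_k,c_{k+1})$, where
$$\tau_1=\tau_5=0,\quad\tau_2=\tau_6=(-12,-1,0),\quad\tau_3=(0,-1,0),\quad\tau_4=(0,0,1).$$

Sites in different gadgets are never neighbors, and every neighbor of a gadget site lies in $\mathcal L$.

Call a gadget *balanced at $\xi$* if there are finitely supported signed measures $\eta_c$ on its cells $C_c$, computed at $p_\xi$, that represent the loads $L_c$ and sum to the zero measure.

*Claim 1. Strip $q$ is balanced if and only if $(G\xi)_q=b_q$.*

If the strip is balanced, integrate $\max_ch_c$ against $\sum_c\eta_c=0$. This gives $\sum_cL_c(h_c)=0$, and (5) applies.

Conversely, list the sites as $(2,3q+1),(2,3q),(3,3q+1),(3,3q),\dots$. Any three consecutive sites are mutual neighbors. Start with all $\eta_c=0$, and call $L'_c=L_c-\eta_c$ the residual load.

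Process all but the last two sites in order. The sides that the current cell shares with the next two cells have three non-collinear endpoints. Represent its residual load as $\kappa+\kappa'$, with one measure on each side. Add $\kappa+\kappa'$ to its own measure, and add $-\kappa$ and $-\kappa'$ to the measures of the respective neighbors.

This clears the current residual load. It preserves $\sum\eta_c=0$, $\sum L'_c=0$ and $\sum L'_c(h_c)=0$. For the last two sites $c,c'$, we are left with $L'_{c'}=-L'_c$ and $L'_c(h_c-h_{c'})=0$. Opposite measures on their common side complete the construction.

*Claim 2. Ring $l$ is balanced if and only if $\xi_{2l-1}\xi_{2l}=1$.*

Put $P=(1+\xi_{2l-1})/12$ and $P'=(1+\xi_{2l})/12$. The values of $p_\xi$ at $c_1,\dots,c_6$ are $P',P',0,P,0,0$. By (3), the functions $g_k=h_{c_k}-h_{c_{k+1}}$ are
$$g_1=-y_2,\quad g_2=y_1-P',\quad g_3=y_1+y_2+P,$$
$$g_4=y_2-P,\quad g_5=-y_1,\quad g_6=-y_1-y_2+P'.$$

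Only consecutive cells of the ring meet. So $\sum\eta_c=0$ holds exactly when $\eta_{c_k}=\kappa_k-\kappa_{k-1}$ for measures $\kappa_k$ on the sides $C_{c_k}\cap C_{c_{k+1}}$. These $\eta_{c_k}$ represent the loads $\tau_k-\tau_{k-1}$ exactly when the load $\Lambda=\kappa_k-\tau_k$ is independent of $k$. Thus the ring is balanced if and only if some load $\Lambda$ satisfies
$$(\tau_k+\Lambda)(g_k)=0\qquad(k=1,\dots,6).$$
Equations $1$ and $5$ say that $\Lambda=(\rho,0,0)$ for some $\rho$. Equations $3$ and $4$ then both read $\rho P=1$. Equations $2$ and $6$ both read $(12-\rho)P'=1$. A solution exists exactly when $1/P+1/P'=12$, which is $\xi_{2l-1}\xi_{2l}=1$.

In both claims, the measures constructed have total variation at most some $B$, uniformly over $\xi$ and $\|b\|_\infty\le\bar b$. Indeed $\rho\le8$, the sides have fixed directions and length at least $\frac14$, and coordinates are $O(N+J)$. Each of the $O(N)$ steps in a strip therefore multiplies sizes by at most a polynomial in $N+J$. For rational data, $B$ can be taken short.

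**Step 3: The game.** Let $A=\{-1,0,1\}$. Choose a triangle $T$ with integer vertices $v_{-1},v_0,v_1$ that contains $z_c+[-2,2]^2$ for all $c\in\mathcal L$. Identify $\Delta(A)$ with $T$ through its barycentric coordinates $\beta_a$.

Each state $\theta$ has a site $c(\theta)\in\mathcal L$, a sign $r(\theta)\in\{-1,0,1\}$ and a load $F_\theta$. Set
$$u_S(\theta,a)=c(\theta)\cdot v_a,\qquad u_R(\theta,a)=r(\theta)\,a,\qquad\pi_b(\theta,a)=F_\theta(\beta_a)/Z,$$
where $Z=\sum_\theta F_\theta(1)$. The prior is $F_\theta(1)/Z$. There are two kinds of states.

- Each gadget site $c$ has two states $c^+$ and $c^-$. Their signs are $+1$ and $-1$, and their loads are $K\delta_{z_c}+L_c$ and $K\delta_{z_c}$.
- A *marker* $(c,c',t)$ has site $c$, sign $0$ and load $\delta_{x_{cc'}(t)}$. Include $(c,c',0)$ for every ordered pair of neighbors that lie in one column, or both in the background. For each $i$, with $c=(2i,0)$ and $c'=(2i+1,0)$, also include $(c,c',\frac18)$ and $(c',c,-\frac14)$.

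Choose $K$ so large that adding to $K\delta_{z_c}$ either $L_c$, for any $\|b\|_\infty\le\bar b$, or any measure on $T$ of total variation at most $B$, leaves a positive mass and a barycenter within $\frac12$ of $z_c$. For rational data, $K$ can be taken short.

The terms containing $b$ have zero mass, so the prior does not depend on $b$. The map $b\mapsto\pi_b$ is affine. It is injective because $b_q$ shifts the barycenter of the state $(2,3q)^+$. Finally, $\sum_\theta r(\theta)F_\theta=\sum_cL_c=0$. Hence the Receiver is indifferent among all actions conditional on each $a$, and he earns zero. This proves statement 1.

For $\|b\|_\infty\le\bar b$ and any $\xi$, the barycenter $\pi_b(\cdot|\theta)$ lies in $C_{c(\theta)}$. So $\pi_b$ is obedient and satisfies (2), as asserted in Section 4.1.

**Step 4: Stability.** Suppose $\pi_b$ is a stable outcome, and take a finite representation (1). Each state is a best response in some equilibrium, so states with the same site have the same price. Write that price as $Q(c)+p(c)$.

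Let $\lambda_\theta(x)$ be $Z$ times the joint probability of state $\theta$ and mixed action $x\in T$. Then $\lambda_\theta$ represents $F_\theta$. By (S), it is supported where $h_{c(\theta)}$ is maximal over $\mathcal L$.

Integrating $h_c-h_{c'}\ge0$ and using (4), a marker $(c,c',t)$ gives $p(c')-p(c)\ge t$. After subtracting a constant, we therefore have $p=p_\xi$ on $\mathcal L$ for some $\xi\in[\frac12,2]^{2N}$. For each gadget site, $\eta_c=\lambda_{c^+}-\lambda_{c^-}$ is then supported on the hexagon $C_c$ and represents $L_c$.

By (R), the Receiver's payoff is $Z^{-1}\sum_x|\sum_c\eta_c(x)|$. It equals zero, so $\sum_c\eta_c=0$. Cells of different gadgets are disjoint, so every gadget is balanced. The two claims give $\xi\in X_N$ and $G\xi=b$.

Conversely, suppose $\xi\in X_N$ and $G\xi=b$. Take the measures from the two claims, and write $\eta_c=\eta_c^+-\eta_c^-$ with positive and negative parts. By the choice of $K$, the load $K\delta_{z_c}-\eta_c^-$ is represented by a positive point mass $\zeta_c$ in $C_c$. Put $\lambda_{c^\pm}=\eta_c^\pm+\zeta_c$, and give each marker its own point mass.

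Each $\lambda_\theta$ is then a nonnegative measure on $C_{c(\theta)}$ that represents $F_\theta$. Moreover $\sum_\theta r(\theta)\lambda_\theta=0$. Pair each $x$ in their supports with the belief proportional to $(\lambda_\theta(x))_\theta$. This pair satisfies (S) at the price $Q+p_\xi$. It satisfies (R) because the Receiver is indifferent. Theorem 1 shows that $\pi_b$ is stable. ∎

*Proof of Theorem 3.* A closed semialgebraic set has the form $\bigcup_i\bigcap_j\{g_{ij}\ge0\}$ for finitely many polynomials (Bochnak, Coste and Roy 1998, Theorem 2.7.2). Hence $s\in\Sigma$ if and only if
$$\prod_i\sum_j\big(g_{ij}(s)-y_{ij}^2\big)^2=0$$
has a solution $y$. Introduce a variable for each input and each intermediate value in evaluating this polynomial. Since $4xx'=(x+x')^2-(x-x')^2$, we obtain a system of affine equations and equations $x'=x^2$.

By compactness, there is $D>0$ such that every $s\in\Sigma$ has a solution with all variables in $[-D/2,D/2]$. Store each variable $x$ as $1+w$, where $w=x/D$. The equation $x'=x^2$ becomes
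$$1-\frac{x'}{D^2}=\left[\frac12\left(\frac1{1+w}+\frac1{1-w}\right)\right]^{-1}.$$
For $|w|\le\frac12$, every number inverted here lies in $[\frac12,2]$. Give each stored variable and each inverted number its own reciprocal pair in $X_N$. All remaining equations are affine, including those that tie the inputs to $s$.

Thus $s\in\Sigma$ if and only if $b(s)\in GX_N$, for a matrix $G$ and an injective affine map $b(\cdot)$. Apply Proposition 1. ∎

### A.4 Proof of Theorem 4

Let $P_a$ be the polytope of beliefs at which $a$ is optimal. Let $\mathcal V$ be the set of all vertices of these polytopes.

**Lemma 1.** *In a finite game, (1) holds for a given price $\phi$ if and only if there are nonnegative measures $\lambda_a$ on $\mathcal V\cap P_a$ such that $\pi(\theta,a)=\sum_\mu\lambda_a(\mu)\mu(\theta)$ and*
$$\sum_a\lambda_a(\mu)\big[u_S(\theta,a)-\phi(\theta)-u_S(\theta',a)+\phi(\theta')\big]\ge0$$
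*for all $\mu\in\mathcal V$, $\theta\in\operatorname{supp}\mu$ and $\theta'\in\Theta$.*

*Proof.* Given such measures, normalize each nonzero vector $(\lambda_a(\mu))_a$. The result forms an equilibrium with $\mu$.

Conversely, let $(\mu,\alpha)$ be an equilibrium. Consider the beliefs supported in $\operatorname{supp}\mu$ at which every action of $\alpha$ is optimal. They form a face of $P_a$ for any $a\in\operatorname{supp}\alpha$, and each forms an equilibrium with $\alpha$. Split $\mu$ among the vertices of this face. Then add the contributions of all equilibria at each vertex, which preserves the inequalities. ∎

*Proof of statement 1.* With one action or one state, stability is obedience.

With two actions, fix a cutoff. The obedient outcomes with that cutoff and the same Receiver payoff as $\pi$ form an explicit polytope. By Theorem 2, we must test whether $\pi$ lies in the convex hull of at most $|\Theta|$ such polytopes. Homogenizing their constraints gives a linear program of polynomial size.

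With two states, Theorem 2 either answers the question or supplies the price. In the latter case, Lemma 1 gives a linear program of polynomial size. ∎

*Proof of statement 2.* Theorem 1, with $|\Theta||A|$ atoms, expresses stability as a polynomial system of polynomial size. So the problem lies in $\exists\mathbb R$.

Abrahamsen, Adamaszek and Miltzow (2022) prove that it is $\exists\mathbb R$-complete to decide whether equations of the forms $x=1$, $x+y=z$ and $xy=1$ have a common solution with all variables in $[\frac12,2]$. Giving each variable a reciprocal partner turns such a system into $G\xi=b$ with $\xi\in X_N$. Proposition 1 gives hardness for three actions. For more actions, add strictly dominated ones. ∎

*Proof of statement 3, membership.* For fixed $|\Theta|$, the system in Lemma 1 has polynomial size, and its coefficients are affine in $\phi$. Add slack variables. If the system is feasible for some $\phi$, it has a basic feasible solution there. The certificate names the rows and columns of the corresponding nonsingular square submatrix.

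By Cramer's rule, nonsingularity and feasibility of this solution are polynomial sign conditions on $\phi$. The polynomials have polynomial degree, and can be computed by interpolation. With a fixed number of variables, the solvability of such conditions is decidable in polynomial time (Renegar 1992). ∎

*Proof of statement 3, hardness.* It suffices to treat three states. Splitting a state into identical copies with the same conditional action distribution does not affect stability, because the copies must have equal prices.

We reduce from SUBSET SUM. Given positive integers $k_1,\dots,k_n$ and an integer $0\le k\le\sum_ik_i$, it asks whether $\sum_ik_ix_i=k$ for some $x\in\{0,1\}^n$.

**Step 1: One quadratic equation.** Consider the nonempty polytope defined by
$$x_i,y_{ij}\in[0,1],\qquad y_{ij}\ge x_i+x_j-1\quad(i<j),\qquad\sum_ik_ix_i=k.$$
Define the linear functions
$$w=\sum_i9^{-i}x_i,\qquad w'=\sum_i9^{-2i}x_i+2\sum_{i<j}9^{-i-j}y_{ij}.$$
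Both lie in $[0,1]$. In a yes-instance, a binary solution with $y_{ij}=x_ix_j$ has $w'=w^2$.

In general, put $m_i=\min\{x_i,1-x_i\}$. Then $x_i-x_i^2\ge m_i/2$, and
$$x_ix_j-y_{ij}\le\min\{x_ix_j,(1-x_i)(1-x_j)\}\le m_i.$$
Since $\sum_{j>i}9^{-j}\le9^{-i}/8$, it follows that $w'-w^2\ge\frac14\sum_i9^{-2i}m_i$. In a no-instance, rounding $x$ shows that $\sum_ik_im_i\ge1$. Hence $w'-w^2\ge\gamma:=81^{-n}/(4\max_ik_i)$ throughout the polytope.

**Step 2: A table.** Using auxiliary variables, describe the polytope by variables $t_1,\dots,t_{N-1}$, each in a compact interval $I_i$, and equations
$$\kappa(t_r-t_p)+\kappa'(t_r-t_q)=0\qquad(p,q,r\text{ distinct}).$$
This is possible in polynomial size. The intervals supply constants and inequalities. The equations supply averages and, with $t_r=0$, scalar multiples. Include variables equal to $1$, $w$, $-w$ and $-w'$.

We encode this system by vectors $f_{ij}\in\mathbb R^2$, for $0\le i,j\le N$, subject to
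$$f_{ij}=f_{i0}+f_{0j}-f_{00},\qquad f_{ij}\in Z_{ij}.\tag{6}$$
For $0<i<N$, let $Z_{i0}=\{(t,t):t\in I_i\}$, so that $f_{i0}=(t_i,t_i)$.

Give each equation its own row $j\ge1$. Let $Z_{pj}$ require a zero first coordinate, and let $Z_{qj}$ require a zero second coordinate. Then $f_{ij}=f_{i0}-(t_p,t_q)$ throughout that row. Let $Z_{rj}$ require $(\kappa,\kappa')\cdot f_{rj}=0$, which is the desired equation.

Two further rows of this kind, with $r=0$ or $r=N$ and $Z_{rj}=\{0\}$, impose
$$f_{00}=(1,w),\qquad f_{N0}=-(w,w').$$
Pad with unused variables so that there are enough rows. Let $Z_{00}=Z_{N0}=\mathbb R^2$. Make all remaining sets large squares, and truncate the lines to long segments, so that no point of the polytope is lost.

System (6) is feasible. In a no-instance, all its solutions have $|\det(f_{00},f_{N0})|\ge\gamma$.

Hoffman's (1952) bound says that a point violating a feasible linear system by at most $\varepsilon$ lies within $C\varepsilon$ of a solution. For a rational system, $C$ can be taken short. So there is a short $\varepsilon>0$ with the following property:

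> $(\ast)$ In a no-instance, if a table satisfies every condition in (6) to within $\varepsilon$ in the maximum norm, then $f_{00}$ and $f_{N0}$ are linearly independent.

**Step 3: The Receiver's cells.** Identify beliefs with points of the triangle $T$ whose vertices $v_\theta$ are $(-3,-3)$, $(2N+9,-3)$ and $(-3,2N+9)$. Let $\mathcal N(v)$ be the outward normal cone of $T$ at $v$. It is $\{0\}$ at interior points.

For sites $c=(i,j)\in\{-2,\dots,N+2\}^2$, let
$$h_c(x)=c\cdot x-\tfrac12|c|^2+\rho_c.$$
Here $\rho_c=(-1)^{i+j}/100$ on the outermost layer of sites, and $\rho_c=0$ elsewhere. Put $h=\max_ch_c$ and $C_c=\{x\in T:h_c(x)=h(x)\}$.

These cells form a polygonal complex, a slight perturbation of the unit grid. Horizontally or vertically adjacent sites have cells with a common side. For *inner* sites $c\in\{0,\dots,N\}^2$, the cell is exactly the unit square centered at $c$. The two outer layers form the *frame*.

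Call $(i-\frac12,j-\frac12)$, for $1\le i,j\le N$, the *core vertices*. Each lies in four inner cells and no other cell. All remaining vertices belong to frame cells, and we call them *frame vertices*.

A signed measure on the vertices of a cell is *null* if it annihilates affine functions. On an inner cell, the null measures are the multiples of $\chi_c$. This measure is $+1$ at the northeast and southwest corners and $-1$ at the other two.

*Claim 3. Every $\mathbb R^2$-valued measure on the frame vertices is a sum of $\mathbb R^2$-valued null measures on frame cells and a measure whose value at each $v$ lies in the linear span of $\mathcal N(v)$.*

Let $\Psi$ be an $\mathbb R^2$-valued function on frame vertices that annihilates all these summands. We must show that $\Psi=0$. On each frame cell, $\Psi$ agrees with an affine map $\Psi_c$. It vanishes at the corners of $T$, and is tangent to $\partial T$ at the other boundary vertices.

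For adjacent frame sites, $\Psi_c-\Psi_{c'}=\omega_{cc'}(h_c-h_{c'})$ for some $\omega_{cc'}\in\mathbb R^2$, because the two maps agree on a common side. Consider a $2\times2$ block of frame sites. The four successive differences of the $h_c$ around it sum to zero. They span all affine functions, since the alternating sum of $\rho_c$ over the block is nonzero. So they satisfy no other linear relation, and the four vectors $\omega_{cc'}$ coincide.

Consecutive blocks around the frame share an adjacent pair of sites. Hence one vector $\omega$ serves throughout, and $\Psi-\omega h$ is a single affine map. Since $\Psi$ vanishes at the corners, $\Psi=\omega\tilde h$, where $\tilde h$ is $h$ minus its affine interpolation at the corners.

The function $h$ is not affine on the bottom side of $T$, nor on the left side. So $\tilde h$ is nonzero at some vertex on each. Then $\omega$ is tangent to both sides, which gives $\omega=0$ and proves the claim.

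By Cramer's rule, the summands in Claim 3 can be bounded by a short multiple of the size of the given measure.

**Step 4: The game.** Each action $a$ has a site $c(a)$, a vector $d_a\in\mathbb R^2$, and a nonnegative reference measure $\bar\lambda_a$ on the vertices of $C_{c(a)}$. Set
$$u_R(\theta,a)=h_{c(a)}(v_\theta),\qquad u_S(\theta,a)=d_a\cdot v_\theta,\qquad\pi(\theta,a)\propto\int\beta_\theta\,d\bar\lambda_a,$$
where $\beta_\theta$ are the barycentric coordinates of $T$. The prior is $\pi_\Theta$.

Up to a constant, a price has the form $\phi\cdot v_\theta$ with $\phi\in\mathbb R^2$. By Lemma 1, $\pi$ is stable exactly when there are $\phi$ and measures $\lambda_a\ge0$, with $\lambda_a-\bar\lambda_a$ null on $C_{c(a)}$, such that
$$\sum_a(d_a-\phi)\,\lambda_a(v)\in\mathcal N(v)\quad\text{at every vertex }v.\tag{7}$$

Let $\mathbf 1_c$ be counting measure on the vertices of $C_c$. We will choose a large constant $B$, and then a large constant $K$. There are two building blocks.

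- A *pair with vector $u$* at $c$ consists of two actions with $d_a=\pm Ku/2$ and $\bar\lambda_a=\mathbf 1_c/K$. For null $\zeta$ with entries in $[-1,1]$, the *symmetric* choice $\lambda_a=(\mathbf 1_c\pm\zeta)/K$ contributes $u\zeta$ to $\sum_ad_a\lambda_a$. It leaves $\sum_a\lambda_a$ unchanged. On an inner cell, every feasible choice contributes $tu\chi_c$ for some $|t|\le1$.
- An *anchor with vector $u$* at a vertex $v$ is one action with $d_a=Ku$ and $\bar\lambda_a=\delta_v/K$, at any site whose cell contains $v$. Since $v$ is an extreme point of that cell, $\lambda_a=\bar\lambda_a$ necessarily. The anchor contributes $u\delta_v$.

The actions are as follows.

1. Each of the sites $(0,0)$ and $(N,0)$ has one *special* action, with $d_a=0$ and $\bar\lambda_a=\mathbf 1_c$. These give the prior full support.
2. For every other inner site, write $Z_c+[-\varepsilon,\varepsilon]^2=f^0+\sum_{l=1}^4[-1,1]u_l$. Include a pair with each vector $u_l$, and an anchor with vector $\chi_c(v)f^0$ at each corner $v$. Together they contribute $f_c\chi_c$ to $\sum_ad_a\lambda_a$. The vector $f_c$ ranges over exactly $Z_c+[-\varepsilon,\varepsilon]^2$, and symmetric choices attain every value.
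3. Each frame site has pairs with vectors $(B,0)$ and $(0,B)$.
4. Each vertex $v\in\partial T$ has an anchor with vector $Bn_v$, where $n_v$ is a fixed integer vector in the relative interior of $\mathcal N(v)$.

Let $E=-\phi\sum_a\lambda_a$, where the sum is over non-special actions. Its total variation is at most $W|\phi|/K$, where $W$ is polynomial in $N$ and independent of $B$ and $K$.

Each special cell has exactly one core vertex. Let $s$ and $s'$ be the weights that the special actions at $(0,0)$ and $(N,0)$ put on these vertices. Each can be any number in $[0,2]$. Define
$$f_{00}=-s\phi,\qquad f_{N0}=s'\phi.$$
At the core vertex $v=(i-\frac12,j-\frac12)$, condition (7) now reads
$$f_{ij}-f_{i-1,j}-f_{i,j-1}+f_{i-1,j-1}=-E(v).$$
Let $E_{ij}$ be the sum of $E$ over the core vertices southwest of $(i,j)$. It is zero if $i=0$ or $j=0$. The conditions at all core vertices are together equivalent to
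$$f_{ij}=f_{i0}+f_{0j}-f_{00}-E_{ij}\quad\text{for all }i,j.\tag{8}$$

**Step 5: A yes-instance is stable.** Take a solution $f^*$ of (6) with $w'=w^2$. Set $\phi=-(1,w)$, $s=1$ and $s'=w$. This reproduces $f^*_{00}$ and $f^*_{N0}$.

Use all pairs symmetrically, so that $E$ is fixed. For large $K$, its total variation is at most $\varepsilon$. Then $f_{ij}=f^*_{ij}-E_{ij}$ is attainable and satisfies (8).

It remains to satisfy (7) at frame vertices. Set aside the contributions to $\sum_ad_a\lambda_a$ of the actions in items 3 and 4. What remains of the left side of (7) has a short bound that is independent of $B$ and $K$. Decompose it by Claim 3. For a large short $B$, the frame pairs can cancel the null summands, and adding $Bn_v$ moves the last summand into $\mathcal N(v)$. Thus (7) holds everywhere.

**Step 6: A no-instance is not stable.** Suppose (7) holds, and let $y$ minimize $\phi\cdot y$ over $T$. Take the inner product of (7) with $y-v$ and sum over $v$. This gives
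$$\sum_{a,v}\lambda_a(v)\,\phi\cdot(v-y)\le\operatorname{diam}(T)\sum_a|d_a|\,\bar\lambda_a(T).$$
Every term on the left is nonnegative. The special action at $(0,0)$ alone contributes at least $|\phi|$, since its cell is at distance greater than $1$ from $\partial T$. The right side is independent of $K$. So $|\phi|$ has a short bound independent of $K$.

For a large short $K$, we conclude that $|E_{ij}|\le\varepsilon$ for all $i,j$. By (8), the table $f$ satisfies (6) to within $\varepsilon$. But $f_{00}$ and $f_{N0}$ are both multiples of $\phi$, which contradicts $(\ast)$.

The constants were chosen in the order $\varepsilon,B,K$, and each is short. There are polynomially many actions, so the reduction takes polynomial time. ∎
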